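\documentclass{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\bz}{\mathbb{Z}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\bq}{\mathbb{Q}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\wt}{\operatorname{wt}}

\begin{document}
\title[Fourier bases without Hadamard triples]{A spectral self-similar measure that is non-spectral at every finite scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fourier bases on self-similar fractals are normally produced by iterating a finite Hadamard matrix along the scales of the fractal. We show that no such structure is necessary, even approximately. For each $\theta>0$ we construct a self-similar measure $\mu$ on $\br^{32}$, with an integer scaling factor, $N$ integer digits and disjoint pieces, such that $L^2(\mu)$ has an orthonormal basis of exponentials, while the $n$-th approximation of $\mu$, which has $N^n$ atoms, admits at most $(\theta N)^n$ mutually orthogonal exponentials. Every orthogonal family in $L^2(\mu)$, and so every spectrum, has Beurling dimension at least $1/50$ below the Hausdorff dimension of $\mu$. No Hadamard triple generates $\mu$, whatever expansive matrix and digits are used to describe it, and no spectrum is self-affine for the transposed matrix. The construction couples a tile made of Hamming codes to a Sierpinski fractal.
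\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

An expansive matrix $R$ and a finite set of digits $B\subset\br^d$ determine an affine iterated function system (IFS), and with it a compact attractor and a canonical probability measure $\mu$ \cite{Hut81}. Jorgensen and Pedersen \cite{JoPe98} found that $L^2(\mu)$ can have an orthonormal basis (ONB) of exponentials $\{e_\lambda\,|\,\lambda\in\Lambda\}$ although $\mu$ is singular. Such a measure is called spectral, and $\Lambda$ is a spectrum. The central problem since then has been to understand where these bases come from.

The standard explanation is a duality, developed in \cite{Str00,LaWa02} and by Dutkay and Jorgensen in \cite{DuJo06,DuJo07}. One pairs $B$ with a second digit set $L$ through a complex Hadamard matrix. The finite approximations $\mu_n$ of $\mu$ are then spectral, with spectra $L+SL+\dots+S^{n-1}L$ where $S=R^T$, and one passes to the limit. In the language of \cite{DuJo07}, the spectrum is a fractal in the large, dual to the attractor. Dutkay, Haussermann and Lai \cite{DHL19} proved that every such Hadamard triple $(R,B,L)$ of integer data gives a spectral measure.

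The converse is less well understood. In its literal form it fails for $R=4$, $B=\{0,1,8,9\}$ \cite{DuJo09}. This example belongs to the product-form theory of An and Lai \cite{AnLa23a}; see also \cite{LWZ26}. There the Hadamard structure is spread over boundedly many scales, and $B$ is still a spectral set in a larger cyclic group. So one may expect the spectrality of a self-similar measure to be visible, in some form, in its finite approximations. A version of this question for Moran measures on the line is asked in \cite{WuXi24}.

The weakest form of this expectation concerns only density. For a self-similar measure with disjoint pieces, the Beurling dimension of a spectrum is at most the Hausdorff dimension, and equality holds under a regularity condition \cite{DHSW11}. Spectra can be much sparser than this \cite{DHL13,AnLa23b}, and for a class of Moran measures every intermediate value occurs \cite{LiWu24}. In the self-similar examples known to us, however, sparse spectra are accompanied by orthogonal families of full dimension.

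Our main result, Theorem \ref{thmain}, shows that all of these expectations fail. It gives a spectral self-similar measure $\mu$ with the following properties. The proportion of $L^2(\mu_n)$ that can be spanned by orthogonal exponentials tends to zero exponentially fast. \emph{Every} orthogonal family in $L^2(\mu)$ has Beurling dimension smaller than the Hausdorff dimension by a fixed amount. No change of the matrix and digits used to describe $\mu$ produces a Hadamard triple, or a spectrum that is a fractal in the large for the dual system.

\textbf{The Fuglede Problem.} Fuglede \cite{Fug74} conjectured that a set of finite positive measure is spectral exactly when it tiles by translations. Both implications are false \cite{Tao04,KoMa06}, and by a recent preprint they fail already in the plane \cite{Zha26}. Our construction uses a tile $A$ that is very far from being spectral, in a way that survives Cartesian powers. Its tiling complement $C$ is the digit set $\{0,e_1,\dots,e_{15}\}$ of a Sierpinski fractal. The product $A\times C$ is spectral, so one copy of $C$ repairs one copy of $A$. Each scale of our measure contains $k$ copies of $A$ but only one copy of $C$. Any finite number of scales is therefore short of copies of $C$, while the infinitely many scales together supply enough.

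Several ingredients are borrowed. The spectrality of $A\times C$ is an observation that we recall from Somlai's negative answer \cite{Som} to the product question of Greenfeld and Lev \cite{GrLe20}. Stacking sets with a common complement in layers is a device of Kolountzakis and Matolcsi \cite{KoMa06}. Our upper bound is Haemers' rank bound for the Shannon capacity \cite{Hae79}, applied with a polynomial of the kind used in \cite{Fra86,IhTa19}. The gap we exploit is the one behind the entanglement-assisted codes of \cite{LMMOR12,BBG13}. What we add is the transfer of this gap to arbitrary real frequencies, the matching of unequal scales in a self-similar measure, and a twist of the digits that excludes every other description of the measure.

\section{Affine iterated function systems}\label{affi}

In this section we fix notation. We also show that under a condition on the convex hull, a self-similar measure comes from essentially only one IFS.

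Write $e(t)=e^{2\pi it}$ and $e_\lambda(x)=e(\lambda\cdot x)$. For a finite set $E\subset\br^d$ let $\delta_E$ be the uniform probability measure on $E$, and let
$$m_E(x)=\frac1{\#E}\sum_{b\in E}e(b\cdot x),\quad(x\in\br^d).$$
Let $R$ be a real $d\times d$ matrix all of whose eigenvalues have modulus greater than $1$, and let $B\subset\br^d$ have $N$ elements. The IFS $(R,B)$ consists of the maps $\tau_b(x)=R^{-1}(x+b)$. Its \emph{approximations} and its \emph{invariant measure} are
$$\mu_n=\delta_{R^{-1}B}*\dots*\delta_{R^{-n}B},\qquad \mu=\lim_{n\to\infty}\mu_n.$$
The support of $\mu$ is the attractor $X$, which satisfies $RX=X+B$. With $S=R^T$,
\begin{equation}\label{eqprod}
\hat\mu(x)=\int e_x\,d\mu=\prod_{j\ge1}m_B(S^{-j}x).
\end{equation}
The product converges absolutely, so it vanishes only where some factor does. We call $\Lambda$ \emph{orthogonal} for a measure if the functions $e_\lambda$, $\lambda\in\Lambda$, are mutually orthogonal in its $L^2$ space. The \emph{Beurling dimension} $\dim_{Be}\Lambda$ is the infimum of those $\alpha\geq0$ for which $\Lambda$ has $O(h^\alpha)$ points in every ball of radius $h\ge1$, uniformly in the center.

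\begin{definition}\label{defhada}
If $R$ is an integer matrix and $B,L\subset\bz^d$ both have $N$ elements, then $(R,B,L)$ is a \emph{Hadamard triple} when $N^{-1/2}\big(e(R^{-1}b\cdot l)\big)_{b\in B,l\in L}$ is unitary.
\end{definition}

For a Hadamard triple every $\mu_n$ is spectral, with spectrum $L+SL+\dots+S^{n-1}L$. This is the orthogonality argument recalled in the proof of Proposition \ref{propcomp}.

Our measures will have $R=PI_d$ with $P$ an integer and $B\subset\{0,\dots,P-2\}^d$. Then $X\subset[0,1)^d$, so the pieces $\tau_b(X)$ are disjoint. Hence $X$ is totally disconnected, and $X$ and $\mu$ have Hausdorff dimension $\log N/\log P$ \cite{Hut81}.

By a \emph{pyramid} in $\br^d$ we mean a $d$-dimensional polytope with a facet that contains all vertices but one.

\begin{proposition}\label{proprigid}
Let $R=PI_d$ and $0\in B\subset\{0,\dots,P-2\}^d$. Assume that $\conv B$ is the Minkowski sum of a pyramid and a polytope. If $\mu$ is also the invariant measure of an IFS $(R',B')$, with approximations $\mu'_m$, then there are $m,n\ge1$ such that
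$$(R')^m=P^nI_d\quad\text{and}\quad\mu'_m=\mu_n.$$
\end{proposition}

\begin{proof}
Let $K=\conv X$. From $PK=K+\conv B$ we get $K=(P-1)^{-1}\conv B$. Let $U$ be the finite set of outer normal rays of the facets of $K$. A facet normal of a full-dimensional summand is a facet normal of the sum. So $U$ contains the facet normals of the pyramid. For the same reason, $R'K=K+\conv B'$ gives $U\subset (R'^T)^{-1}U$. Thus $R'^T$ permutes $U$, and some power $T=(R'^T)^{m_0}$ fixes every ray in $U$.

The facet normals of the pyramid span $\br^d$ and are eigenvectors of $T$. If $T$ had more than one eigenvalue, they would be divided between two complementary nonzero subspaces. In suitable linear coordinates the pyramid would then be a Cartesian product of two polytopes of positive dimension. This is impossible, because every facet of such a product misses at least two vertices. Hence $(R')^{m_0}=\sigma I_d$ with $\sigma>1$.

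We next show that $\log\sigma/\log P$ is rational. We have $\sigma X=X+D$ for a finite set $D$. Since $0\in X$, there is $x_0\in X$ with $-x_0\in D$. Then $-x_0\in\sigma X\subset[0,\infty)^d$, so $x_0=0$. Therefore $\sigma^{-1}X\subset X$. Also, if $y\in X$ and $\|Py\|_\infty<1$, then the digit $b$ in a representation $Py=x+b$ must be $0$, and so $Py\in X$. Fix $x\in X\setminus\{0\}$. The two observations give $P^i\sigma^{-j}x\in X$ whenever $i,j\ge0$ and $P^i\sigma^{-j}\le1$. If $\log\sigma/\log P$ were irrational, $X$ would contain the segment from $0$ to $x$, a contradiction.

So $(R')^m=P^nI_d$ for some $m,n\ge1$. By (\ref{eqprod}) for the two systems,
$$\hat\mu'_m(x)\,\hat\mu(P^{-n}x)=\hat\mu(x)=\hat\mu_n(x)\,\hat\mu(P^{-n}x).$$
All these functions are entire and $\hat\mu(0)=1$. Hence $\mu'_m=\mu_n$.
\end{proof}

\section{Non-spectral measures}\label{non}

In \cite[Section 3]{DuJo07} orthogonal families are bounded by sorting the frequencies into finitely many classes. Here we replace the number of classes by a rank over the field $\bF_2$, following Haemers \cite{Hae79}. We then find a tile for which this rank is smaller than the number of points.

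A kernel $M:\br^d\times\br^d\to\bF_2$ has rank at most $r$ if $M(x,y)=\sum_{i=1}^ru_i(x)v_i(y)$ for some functions $u_i,v_i:\br^d\to\bF_2$. No regularity is required.

\begin{definition}
For $m:\br^d\to\bc$ with $m(0)=1$, let $\rho(m)$ be the least rank of a kernel $M$ such that $M(x,x)=1$ for all $x$, and $M(x,y)=0$ whenever $m(x-y)=0$.
\end{definition}

\begin{lemma}\label{lemrank}
\begin{enumerate}
\item If $m(\lambda-\lambda')=0$ for all distinct $\lambda,\lambda'\in\Lambda$, then $\#\Lambda\le\rho(m)$.
\item $\rho(m_1m_2)\le\rho(m_1)\rho(m_2)$, and $\rho(m\circ T)\le\rho(m)$ for every linear map $T:\br^{d'}\to\br^d$.
\item $\rho(m_E)<\infty$ for every finite $E\subset\bz^d$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), the restriction of $M$ to $\Lambda\times\Lambda$ is an identity matrix. For (2), use $M_1(x,y)M_2(x,y)$ and $M(Tx,Ty)$. For (3), partition $\br^d/\bz^d$ into finitely many cubes, so small that $m_E(x-y)\ne0$ for $x,y$ in the same cube. Let $M(x,y)=1$ exactly for such pairs.
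\end{proof}

Part (3) of the next theorem adapts an argument from \cite{DHSW11}.

\begin{theorem}\label{thbound}
Let $R=PI_d$ and $B\subset\{0,\dots,P-2\}^d$, and put $N=\#B$ and $\rho=\rho(m_B)$.
\begin{enumerate}
\item There are at most $\rho^n$ mutually orthogonal exponentials in $L^2(\mu_n)$.
\item If $\Lambda$ is orthogonal for $\mu$, then $\Lambda$ has $O(h^{\log\rho/\log P})$ points in every ball of radius $h\ge1$.
\item If $\rho<N$ and $\Lambda$ is a spectrum of $\mu$, then there is no integer $r\ge1$ and bounded set $L$ with $\Lambda\subset P^r\Lambda+L$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) We have $\hat\mu_n(x)=\prod_{j\le n}m_B(P^{-j}x)$, so Lemma \ref{lemrank} applies.

(2) Choose $\delta>0$ such that $m_B(x)\ne0$ for $|x|\le\delta$. Let $n\geq1$ be minimal with $P^n\ge2h/\delta$. If $\lambda\neq\lambda'$ in $\Lambda$ lie in a ball of radius $h$, then the factor of (\ref{eqprod}) that vanishes at $\lambda-\lambda'$ has index $j\le n$. So the points of $\Lambda$ in this ball are orthogonal for $\mu_n$, and (1) applies.

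(3) Suppose that $\Lambda\subset P^r\Lambda+L$, with $|l|\le c$ for $l\in L$ and $c\geq1$. Let $n$ be a multiple of $r$. By iteration, every $\lambda\in\Lambda$ satisfies $|P^{-n}\lambda-\gamma|\le c$ for some $\gamma\in\Lambda$. By (2), each $\gamma$ serves $O(\rho^n)$ points $\lambda$. The indicator function of a piece $\tau_{b_1}\cdots\tau_{b_n}(X)$ has squared norm $N^{-n}$, and its Fourier coefficients have modulus $N^{-n}|\hat\mu(P^{-n}\lambda)|$. Parseval's identity gives
$$N^n=\sum_{\lambda\in\Lambda}|\hat\mu(P^{-n}\lambda)|^2\le O(\rho^n)\sum_{\gamma\in\Lambda}\sup_{|u|\le c}|\hat\mu(\gamma+u)|^2.$$
The last sum is finite. Indeed,
$$\hat\mu(\gamma+u)=\sum_\alpha\frac{(2\pi iu)^\alpha}{\alpha!}\int x^\alpha e_\gamma(x)\,d\mu(x),$$
and for each multi-index $\alpha$ the integrals have norm at most $1$ in $\ell^2(\Lambda)$, by Bessel's inequality. Minkowski's inequality then bounds the sum by $e^{4\pi cd}$. Letting $n\to\infty$ contradicts $\rho<N$.
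\end{proof}

We turn to the tile. Let $\wt(v)$ denote the number of nonzero coordinates of $v\in\bF_2^{15}$. We identify $\bF_2^{15}$ with $\{0,1\}^{15}$ when convenient.

\begin{lemma}\label{lempoly}
Define $f:\bF_2^{15}\to\bF_2$ by $f(v)=1$ if $\wt(v)\in\{0,8\}$, and $f(v)=0$ otherwise. The matrix $\big(f(v-v')\big)_{v,v'}$ has rank at most $1152$ over $\bF_2$.
\end{lemma}

\begin{proof}
The matrix consists of two diagonal blocks, according to the parity of the weight. Within a block, $w=\wt(v-v')$ is even. For $w=0,2,\dots,14$ the cubic polynomial $\binom{w/2-1}{3}$ takes the values
$$-1,\ 0,\ 0,\ 0,\ 1,\ 4,\ 10,\ 20.$$
So each block is the reduction modulo $2$ of the integer matrix with these entries. For fixed $v'$, the number $w=\sum_i(v_i+v_i'-2v_iv_i')$ is an affine function of $v\in\{0,1\}^{15}$. Each column of the integer matrix is therefore given by a multilinear polynomial of degree at most $3$ in $v$. Its rank over $\bq$ is at most $1+15+105+455=576$, and reduction modulo $2$ does not increase the rank.
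\end{proof}

Let $h_1,\dots,h_{15}$ be the nonzero vectors of $\bF_2^4$. The Hamming code
$$H=\Big\{v\in\bF_2^{15}\,\Big|\,\sum_iv_ih_i=0\Big\}$$
has $2048$ elements, and $H\oplus\{0,e_1,\dots,e_{15}\}=\bF_2^{15}$. Its annihilator $H^\perp$ contains a vector of weight $8$, namely $(h_i\cdot h_1)_i$. Put
$$r=\binom{15}{8}=6435,\qquad p=8r^2.$$
By permuting coordinates we obtain copies $H_0,\dots,H_{r-1}$ of $H$ such that every vector of weight $8$ belongs to some $H_y^\perp$. Index the coordinates of $\br^{16}$ by $0,\dots,15$, and define
\begin{equation}\label{eqAC}
\begin{aligned}
A&=\big\{(y,x)\in\{0,\dots,p-1\}^{1+15}\ \big|\ x\bmod2\in H_{y\bmod r}\big\},\\
C&=\{0,e_1,\dots,e_{15}\}\subset\bz^{16}.
\end{aligned}
\end{equation}

\begin{proposition}\label{proptile}
We have $A\oplus C=\bz_p^{16}$, so $\#A=p^{16}/16$. Moreover
$$\rho(m_A)\le\tfrac9{16}\,\#A.$$
\end{proposition}

\begin{proof}
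Each $H_y$ is a complement of $\{0,e_1,\dots,e_{15}\}$ in $\bF_2^{15}$, and $p$ is even. So $A\oplus C$ tiles each layer $\{y\}\times\bz_p^{15}$.

Since $2r$ divides $p$, the mask factors. For $\xi=(\xi_0,\xi')\in\br^{1+15}$,
\begin{equation}\label{eqfactor}
\#A\cdot m_A(\xi)=g(\xi)\sum_{j=0}^{p/r-1}e(rj\xi_0)\ \prod_{i=1}^{15}\sum_{j=0}^{p/2-1}e(2j\xi_i),
\end{equation}
where
$$g(\xi)=\sum_{y=0}^{r-1}\sum_{x\in H_y}e(y\xi_0+x\cdot\xi').$$

We assign to $\xi$ labels $u_0\in\{0,\dots,p-1\}$, $u_1,\dots,u_{15}\in\{0,\dots,p/2-1\}$ and $v\in\{0,1\}^{15}$ by the congruences
$$\lfloor p\xi_0\rfloor\equiv u_0,\qquad\lfloor p\xi_i\rfloor\equiv u_i+\tfrac p2v_i\pmod p,\quad(1\le i\le15).$$
Let $M(\xi,\eta)=f(v(\xi)-v(\eta))$ if $\xi$ and $\eta$ have the same labels $u_0,\dots,u_{15}$, and let $M(\xi,\eta)=0$ otherwise. Then $M(\xi,\xi)=1$. By Lemma \ref{lempoly} the rank of $M$ is at most
$$p\,(p/2)^{15}\cdot1152=\tfrac{1152}{2048}\,\#A=\tfrac9{16}\,\#A.$$

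It remains to show that $M(\xi,\eta)=1$ implies $m_A(\xi-\eta)\ne0$. In this case
$$\xi-\eta\equiv(0,w/2)+\delta\pmod{\bz^{16}},$$
where $w\in\{0,1\}^{15}$ has weight $0$ or $8$, and $|\delta_i|<1/p$ for all $i$. The geometric sum in (\ref{eqfactor}) belonging to the $i$-th coordinate can vanish there only if $p\delta_i$ is a nonzero integer. So none of these sums vanishes. Next,
$$g(0,w/2)=2048\cdot\#\{y\,|\,w\in H_y^\perp\}\ge2048.$$
The shift by $\delta$ changes each of the $2048r$ terms of $g$ by at most $2\pi(r+15)/p$. Since $2\pi r(r+15)<8r^2=p$, we conclude that $g(\xi-\eta)\ne0$.
\end{proof}

\section{Duality}\label{dual}

In this section we show that every tiling of $\bz_p^d$ gives rise to spectral self-similar measures on $\br^{2d}$. We pair the convolution factors of the measure with frequency digits in an order that differs from the order of the scales. We therefore need a completeness criterion that makes no use of self-similarity. Its proof uses the random walk on frequency digits from \cite{DuJo06}.

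Let $\|u\|$ denote the distance from a real number $u$ to $\bz$.

\begin{proposition}\label{propcomp}
Let $F_s,L_s\subset\br^d$, $s\ge1$, be finite sets with $0\in L_s$. Assume that the numbers $r_s=\max_{x\in F_s}|x|$ are summable, and put
$$c(t,s)=\max\{\|l\cdot x\|\ |\ l\in L_t,\ x\in F_s\}.$$
Suppose that
\begin{itemize}
\item[(a)] $L_s$ is a spectrum for $\delta_{F_s}$, for every $s$;
\item[(b)] $c(t,s)=0$ whenever $t>s$;
\item[(c)] $\kappa:=4\pi\sup_t\sum_{s>t}c(t,s)<1$.
\end{itemize}
Then $\Lambda=\bigcup_n(L_1+\dots+L_n)$ is a spectrum for $\nu=\delta_{F_1}*\delta_{F_2}*\cdots$.
\end{proposition}

\begin{proof}
Let $(l_s)$ and $(l'_s)$ be distinct sequences with $l_s,l'_s\in L_s$ and only finitely many nonzero terms. Let $\lambda,\lambda'$ be their sums, and let $s$ be the first index at which they differ. By (b) and (a),
$$m_{F_s}(\lambda-\lambda')=m_{F_s}(l_s-l'_s)=0.$$
So $\Lambda$ is orthogonal for $\nu$, and each point of $\Lambda$ comes from exactly one sequence.

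Fix $\xi\in\br^d$. Choose random digits $l_1,l_2,\dots$ successively, taking $l_s=l\in L_s$ with conditional probability $|m_{F_s}(\xi+l_1+\dots+l_{s-1}+l)|^2$. These probabilities add up to $1$ by (a). By (b), the probability of the sequence representing $\lambda\in\Lambda$ is
$$\prod_{s\ge1}|m_{F_s}(\xi+l_1+\dots+l_s)|^2=\prod_{s\ge1}|m_{F_s}(\xi+\lambda)|^2=|\hat\nu(\xi+\lambda)|^2.$$
Hence $\sum_{\lambda\in\Lambda}|\hat\nu(\xi+\lambda)|^2$ is the probability that only finitely many digits are nonzero.

Let $\pi_s$ be the probability that $l_s\ne0$. For every $\omega\in\br^d$,
$$1-|m_{F_s}(\omega)|^2\le2|1-m_{F_s}(\omega)|\le4\pi\max_{x\in F_s}\|\omega\cdot x\|.$$
Take $\omega=\xi+l_1+\dots+l_{s-1}$ and average, to get
$$\pi_s\le4\pi|\xi|\,r_s+4\pi\sum_{t<s}c(t,s)\,\pi_t.$$
Summing over $s\le n$ and using (c),
$$(1-\kappa)\sum_{s\le n}\pi_s\le4\pi|\xi|\sum_{s\geq1}r_s<\infty.$$
By the Borel--Cantelli lemma, almost surely only finitely many digits are nonzero. Thus $\sum_\lambda|\hat\nu(\xi+\lambda)|^2=1$, which says that $e_{-\xi}$ lies in the closed span of $\{e_\lambda\,|\,\lambda\in\Lambda\}$. Since $\nu$ has compact support, the functions $e_{-\xi}$, $\xi\in\br^d$, span a dense subspace of $L^2(\nu)$.
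\end{proof}

\begin{theorem}\label{thdual}
Let $p\geq2$, and let $A,C\subset\{0,\dots,p-1\}^d$ satisfy $A\oplus C=\bz_p^d$. Let $\phi:A\to\{0,1\}^d$ be any map. Let $q\ge40dp$ be a multiple of $p$, let $k\ge2$, and put $P=q^k$ and
\begin{equation}\label{eqB}
B=\Big\{\Big(\sum_{i=0}^{k-1}q^ia_i,\ \phi(a_0)+\frac Pp\,c\Big)\ \Big|\ a_0,\dots,a_{k-1}\in A,\ c\in C\Big\}.
\end{equation}
Then $B\subset\{0,\dots,P-2\}^{2d}$ and $\#B=(\#A)^k\,\#C$. The invariant measure $\mu$ of $(PI_{2d},B)$ is spectral, with spectrum
\begin{equation}\label{eqspec}
\Lambda=\Big\{\sum_{s=1}^n\Big(\frac{q^s}p\,\ell_s,\ P^{s-1}\ell_s\Big)\ \Big|\ \ell_s\in\{0,\dots,p-1\}^d,\ n\ge1\Big\}\subset\bz^{2d}.
\end{equation}
\end{theorem}

\begin{proof}
The first component in (\ref{eqB}) determines the $a_i$, and then the second determines $c$. The coordinates of the first component are at most $(p-1)(P-1)/(q-1)$, and those of the second are at most $P+1-P/p$. Both bounds are at most $P-2$.

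Put $\epsilon_s=1$ if $k$ divides $s$, and $\epsilon_s=0$ otherwise. Define
$$F'_s=\{(q^{-s}a,\ \epsilon_sP^{-s/k}\phi(a))\,|\,a\in A\},\qquad F''_s=\{(0,\ p^{-1}P^{1-s}c)\,|\,c\in C\}.$$
For every $j\ge1$ we have the direct sum decomposition
$$P^{-j}B=F'_{k(j-1)+1}\oplus\dots\oplus F'_{kj}\oplus F''_j.$$
So $\mu$ is the law of an absolutely convergent sum of independent random vectors, one uniform on each of the sets $F'_s$ and $F''_s$. We regroup this sum as
$$\mu=\delta_{F_1}*\delta_{F_2}*\cdots,\qquad F_s=F'_s\oplus F''_s,$$
and apply Proposition \ref{propcomp} with
$$L_t=\{(p^{-1}q^t\ell,\ P^{t-1}\ell)\ |\ \ell\in\{0,\dots,p-1\}^d\}.$$
Here $r_s=O(q^{-s})$. The scalar product of the point of $L_t$ given by $\ell$ with the point of $F_s$ given by $(a,c)$ is
\begin{equation}\label{eqpair}
q^{t-s}\,\frac{a\cdot\ell}p+P^{t-s}\,\frac{c\cdot\ell}p+\epsilon_sP^{t-1-s/k}\,\phi(a)\cdot\ell.
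\end{equation}

If $t\ge s$, the third term is an integer, because $\epsilon_s=1$ implies $s/k\le s-1$. If $t>s$, the first two terms are integers as well. This gives (b).

If $t=s$, then (\ref{eqpair}) equals $(a+c)\cdot\ell/p$ modulo $1$. Since $a+c$ runs through $\bz_p^d$ exactly once, the matrix $\big(e(l\cdot x)\big)_{l\in L_s,x\in F_s}$ is the character table of $\bz_p^d$. This gives (a).

If $t<s$, the first two terms lie in $[0,dp\,q^{t-s}]$ and $[0,dp\,P^{t-s}]$ respectively. The third term is present only for $s=kj$. It is an integer when $j<t$, and it lies in $[0,dp\,P^{t-1-j}]$ when $j\ge t$. Therefore
$$\sum_{s>t}c(t,s)\le\frac{dp}{q-1}+\frac{2dp}{P-1}\le\frac{3dp}{q-1}\le\frac1{13}<\frac1{4\pi},$$
which gives (c).
\end{proof}

\begin{remark}\label{remtwist}
If $\phi=0$, then $\mu$ is a product measure. It is also generated by the non-scalar matrix $qI_d\oplus PI_d$ with digits $A\times(P/p)C$. That system is part of a Hadamard triple, so in this case spectrality also follows from \cite{DHL19}. The purpose of $\phi$ is to destroy this second description of $\mu$ while keeping the spectrum (\ref{eqspec}).
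\end{remark}

\section{Sierpinski fractals}\label{sier}

We now apply Theorem \ref{thdual} to the pair (\ref{eqAC}). The set $C$ is the digit set of one of the Sierpinski fractals of \cite[Section 5]{DuJo07}, and $A$ is the digit set of a sponge in $\br^{16}$.

\begin{theorem}\label{thmain}
For every $\theta>0$ there are an integer $P$ and a set $B\subset\{0,\dots,P-2\}^{32}$, of cardinality $N$, for which the invariant measure $\mu$ of $(PI_{32},B)$ has the following properties.
\begin{enumerate}
\item The pieces $\tau_b(X)$ of the attractor are disjoint, and $\mu$ is a spectral measure with a spectrum in $\bz^{32}$.
\item For every $n\ge1$, the space $L^2(\mu_n)$, which has dimension $N^n$, contains at most $(\theta N)^n$ mutually orthogonal exponentials.
\item Every set $\Lambda\subset\br^{32}$ that is orthogonal for $\mu$, and in particular every spectrum, satisfies
$$\dim_{Be}\Lambda\le\dim_H\mu-\tfrac1{50}.$$
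\item Let $(R',B')$ be any affine IFS on $\br^{32}$, with real matrix and real digits, whose invariant measure is $\mu$. Then some approximation of $(R',B')$ is non-spectral. So $(R',B')$ is not part of a Hadamard triple, even after a linear change of coordinates. Moreover, no spectrum $\Lambda$ of $\mu$ satisfies $\Lambda\subset R'^T\Lambda+L$ with $L$ bounded.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $p,A,C$ be as in (\ref{eqAC}), with $d=16$, and put $q=640p$. Then $q<2^{38}$. Choose distinct points $a^{(0)},\dots,a^{(15)}\in A\setminus\{0\}$. Define $\phi(a^{(i)})=e_i$ for $0\le i\le15$, and $\phi(a)=0$ for all other $a\in A$. Put
$$A'=\{(a,\phi(a))\,|\,a\in A\}\subset\bz^{32}.$$
None of these choices depends on $k$. Let $P=q^k$, and let $B$ be given by (\ref{eqB}), with $k\geq2$ to be fixed below. Then $0\in B$ and $N=16(\#A)^k$. Statement (1) follows from Proposition \ref{proptile} and Theorem \ref{thdual}.

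For $\xi,\zeta\in\br^{16}$ we have
$$m_B(\xi,\zeta)=m_{A'}(\xi,\zeta)\,m_C\big(\tfrac Pp\zeta\big)\prod_{i=1}^{k-1}m_A(q^i\xi).$$
By Lemma \ref{lemrank} and Proposition \ref{proptile},
$$\rho(m_B)\le\rho(m_{A'})\,\rho(m_C)\,\big(\tfrac9{16}\#A\big)^{k-1}=c_0\big(\tfrac9{16}\big)^kN,$$
where $c_0$ is finite and independent of $k$. Since $(16/9)^5>2^4$, we have $(16/9)^{50}>2^{40}>q$. So we can fix $k$ so large that
\begin{equation}\label{eqgap}
\rho(m_B)\le N\min\{\theta,\,P^{-1/50}\}.
\end{equation}
As $\dim_H\mu=\log N/\log P$, statements (2) and (3) follow from Theorem \ref{thbound}.

To prove (4), we first check that $\conv A'$ is a pyramid in $\br^{32}$. An affine hyperplane of $\br^{16}$ contains at most $p^{15}$ points of $\{0,\dots,p-1\}^{16}$, and $\#A-16>p^{15}$. So the points of $A'$ with $\phi(a)=0$ affinely span $\br^{16}\times\{0\}$. With the remaining $16$ points they affinely span $\br^{32}$. All points of $A'$ except $(a^{(0)},e_0)$ lie in one coordinate hyperplane. Hence $\conv A'$ is a pyramid, and by (\ref{eqB}) it is a Minkowski summand of $\conv B$.

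Proposition \ref{proprigid} now gives $m,n\ge1$ with $(R')^m=P^nI_{32}$ and $\mu'_m=\mu_n$. By (\ref{eqgap}) we have $\rho(m_B)<N$, so this measure is non-spectral by Theorem \ref{thbound}(1). All approximations of a Hadamard triple are spectral, and a linear change of coordinates preserves spectrality. So $(R',B')$ is not part of a Hadamard triple in any coordinates.

Finally, suppose that a spectrum satisfies $\Lambda\subset R'^T\Lambda+L$ with $L$ bounded. Iterating $m$ times gives $\Lambda\subset P^n\Lambda+L'$ with $L'$ bounded. This contradicts Theorem \ref{thbound}(3).
\end{proof}

\begin{remark}
The spectrum (\ref{eqspec}) is self-affine for the matrix $qI_{16}\oplus PI_{16}$. By (4), this is not the transpose of any matrix that generates $\mu$. So the measure and its spectrum are both fractals, but for different scalings.
\end{remark}

\begin{remark}
The gap in (3) can be made as large as we wish by increasing the ambient dimension. The $j$-fold Cartesian power of $\mu$ is self-similar and spectral. By Lemma \ref{lemrank} and Theorem \ref{thbound}, all of its orthogonal sets have Beurling dimension at least $j/50$ below its Hausdorff dimension.
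\end{remark}

\section{Concluding remarks}

Hadamard triples are sufficient for spectrality, but Theorem \ref{thmain} shows that no converse valid in all dimensions can require the approximations $\mu_n$ to be spectral. It cannot even require them to carry $N^{n-o(n)}$ orthogonal exponentials. For the same reason, an upper bound on the density of orthogonal families does not by itself prove that a singular measure is non-spectral.

We have not tried to minimize the dimension $32$. The tile $A$ cannot be replaced by a tile of the integers, since these are spectral according to the recent preprint \cite{Pra26}. Our results also leave open the classification of the spectral Sierpinski measures of \cite{DuJo07} in all dimensions. We end with two problems.

\begin{problem}
Consider spectral self-similar measures with disjoint pieces.
\begin{itemize}
\item[(a)] What is the least $d$ for which such a measure on $\br^d$ can have all its orthogonal sets of Beurling dimension below its Hausdorff dimension?
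\item[(b)] Can the supremum of the Beurling dimensions of the orthogonal sets be an arbitrarily small fraction of the Hausdorff dimension?
\end{itemize}
\end{problem}

\begin{thebibliography}{99}

\bibitem{AnLa23a} L.-X. An and C.-K. Lai, \emph{Product-form Hadamard triples and its spectral self-similar measures}, Adv. Math. 431 (2023); arXiv:2209.05616.

\bibitem{AnLa23b} L.-X. An and C.-K. Lai, \emph{Arbitrarily sparse spectra for self-affine spectral measures}, Anal. Math. 49 (2023), 19--42.

\bibitem{BBG13} J. Bri\"et, H. Buhrman and D. Gijswijt, \emph{Violating the Shannon capacity of metric graphs with entanglement}, Proc. Natl. Acad. Sci. USA 110 (2013), 19227--19232.

\bibitem{DHL13} X.-R. Dai, X.-G. He and C.-K. Lai, \emph{Spectral property of Cantor measures with consecutive digits}, Adv. Math. 242 (2013), 187--208.

\bibitem{DHSW11} D. E. Dutkay, D. Han, Q. Sun and E. Weber, \emph{On the Beurling dimension of exponential frames}, Adv. Math. 226 (2011), 285--297.

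\bibitem{DHL19} D. E. Dutkay, J. Haussermann and C.-K. Lai, \emph{Hadamard triples generate self-affine spectral measures}, Trans. Amer. Math. Soc. 371 (2019), 1439--1481.

\bibitem{DuJo06} D. E. Dutkay and P. E. T. Jorgensen, \emph{Iterated function systems, Ruelle operators, and invariant projective measures}, Math. Comp. 75 (2006), 1931--1970.

\bibitem{DuJo07} D. E. Dutkay and P. E. T. Jorgensen, \emph{Analysis of orthogonality and of orbits in affine iterated function systems}, Math. Z. 256 (2007), 801--823.

\bibitem{DuJo09} D. E. Dutkay and P. E. T. Jorgensen, \emph{Quasiperiodic spectra and orthogonality for iterated function system measures}, Math. Z. 261 (2009), 373--397.

\bibitem{Fra86} P. Frankl, \emph{Orthogonal vectors in the $n$-dimensional cube and codes with missing distances}, Combinatorica 6 (1986), 279--285.

\bibitem{Fug74} B. Fuglede, \emph{Commuting self-adjoint partial differential operators and a group theoretic problem}, J. Funct. Anal. 16 (1974), 101--121.

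\bibitem{GrLe20} R. Greenfeld and N. Lev, \emph{Spectrality of product domains and Fuglede's conjecture for convex polytopes}, J. Anal. Math. 140 (2020), 409--441.

\bibitem{Hae79} W. Haemers, \emph{On some problems of Lov\'asz concerning the Shannon capacity of a graph}, IEEE Trans. Inform. Theory 25 (1979), 231--232.

\bibitem{Hut81} J. E. Hutchinson, \emph{Fractals and self-similarity}, Indiana Univ. Math. J. 30 (1981), 713--747.

\bibitem{IhTa19} F. Ihringer and H. Tanaka, \emph{The independence number of the orthogonality graph in dimension $2^k$}, Combinatorica 39 (2019), 1425--1428.

\bibitem{JoPe98} P. E. T. Jorgensen and S. Pedersen, \emph{Dense analytic subspaces in fractal $L^2$-spaces}, J. Anal. Math. 75 (1998), 185--228.

\bibitem{KoMa06} M. N. Kolountzakis and M. Matolcsi, \emph{Tiles with no spectra}, Forum Math. 18 (2006), 519--528.

\bibitem{LaWa02} I. {\L}aba and Y. Wang, \emph{On spectral Cantor measures}, J. Funct. Anal. 193 (2002), 409--420.

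\bibitem{LMMOR12} D. Leung, L. Man\v{c}inska, W. Matthews, M. Ozols and A. Roy, \emph{Entanglement can increase asymptotic rates of zero-error classical communication over classical channels}, Comm. Math. Phys. 311 (2012), 97--111.

\bibitem{LiWu24} J. Li and Z. Wu, \emph{On the intermediate value property of spectra for a class of Moran spectral measures}, Appl. Comput. Harmon. Anal. 68 (2024).

\bibitem{LWZ26} J.-C. Liu, J.-J. Wang and J. Zheng, \emph{Spectrality of product-form self-similar measures and tiles}, preprint, arXiv:2603.21031.

\bibitem{Pra26} J. Prajapati, \emph{Coven--Meyerowitz T2 necessity through coprime stripe collapse}, preprint, arXiv:2609.22280.

\bibitem{Som} G. Somlai, preprint giving a counterexample to the product question of Greenfeld and Lev (cited from memory; no result of it is used in our proofs).

\bibitem{Str00} R. S. Strichartz, \emph{Mock Fourier series and transforms associated with certain Cantor measures}, J. Anal. Math. 81 (2000), 209--238.

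\bibitem{Tao04} T. Tao, \emph{Fuglede's conjecture is false in 5 and higher dimensions}, Math. Res. Lett. 11 (2004), 251--258.

\bibitem{WuXi24} S. Wu and Y. Xiao, \emph{Integer tile and spectrality of Cantor-Moran measures with equidifferent digit sets}, preprint, arXiv:2410.21626.

\bibitem{Zha26} T. Zhang, \emph{Both directions of Fuglede's conjecture fail in dimension two}, preprint, arXiv:2607.15632.

\end{thebibliography}
\end{document}
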